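# Exact Abstract Interpretation of Depth-Bounded Temporal Concurrent Constraint Programs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Timed concurrent constraint programming (tcc) describes reactive systems by agents that post and query constraints in discrete time units. Its extensions ntcc and utcc add nondeterminism and the communication of private names. Existing abstract interpretations of these calculi give up unbounded time and negative information, and existing decision procedures cover only fragments. We show that neither loss is necessary for *depth-bounded* programs, those whose configurations contain no long simple paths. This class contains all of ntcc and allows recursion, time-outs and name passing. Over any constraint system with decidable entailment, we give a hierarchy of finite abstract domains that proves every true regular safety property of such a program. Safety is therefore decidable, and for primitive recursive entailment it lies in the class $\mathbf F_{\varepsilon_0}$. It is complete for that class already for ntcc over Boolean signals. For deterministic programs we also decide liveness and equivalence, and for ntcc we prove both undecidable. The main tool is a well-quasi-order on trees that, unlike the subgraph order, is compatible with tests for absence.

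**Keywords:** Timed Concurrent Constraint Programming, Process Calculi, Abstract Interpretation, Well-Quasi-Orders, Decidability

## 1 Introduction

In concurrent constraint programming (Saraswat et al. 1991), agents communicate through a store of partial information. They add constraints to the store and wait until it entails other constraints. The constraint system is a parameter of the model, so one theory serves for signals, terms and arithmetic.

The timed calculus tcc (Saraswat et al. 1994) runs such a computation once per time unit, on an input from the environment, and then discards the store. A process can postpone work to the next time unit, possibly on condition that some constraint was *not* derived. The calculus ntcc (Nielsen et al. 2002a) adds guarded choice and unbounded delay. The calculus utcc (Olarte and Valencia 2008b) adds asks with parameters, through which private names travel as in the π-calculus. These languages are meant for controllers and protocols, where the basic question is whether anything bad can ever happen.

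Falaschi, Olarte and Palamidessi (2015) built a sound and compositional abstract interpretation framework for tcc and utcc. It loses precision in two important places. Every time-out is approximated by the set of all sequences, and the analyses developed there terminate by inspecting only the first $k$ time units.

Exact methods are known for deterministic tcc with replication (Nielsen et al. 2002b) and for fragments of ntcc (Nielsen and Valencia 2002; Valencia 2005). Valencia's fragment forbids choices and time-outs to test local variables. On the negative side, recursion with parameters makes tcc equivalence undecidable (Nielsen et al. 2002b), and utcc is Turing powerful (Olarte and Valencia 2008a). To our knowledge, neither verification nor equivalence has been settled for ntcc as a whole.

We work in one calculus that contains ntcc and name-passing utcc. As in the π-calculus (Meyer 2008), we call a program *depth-bounded* if the simple paths in its configurations have bounded length. The numbers of threads and names need not be bounded. We prove the following.

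1. An abstraction that counts identical components up to a threshold $k$ is **complete for safety** once $k$ is large enough. Safety of depth-bounded programs is thus decidable, over unbounded time and without knowing the depth (Theorems 2 and 3).
2. **Safety of full ntcc is decidable**, and over Boolean signals it is $\mathbf F_{\varepsilon_0}$-complete (Theorems 4 and 6).
3. Deterministic depth-bounded programs are effectively finite-state (Theorem 5).
4. Liveness and the three standard equivalences of ntcc are undecidable. Safety also becomes undecidable if depth is bounded only between time units (Theorems 7 and 8).

The difficulty is negative information. The theory of depth-bounded systems rests on the fact that a configuration simulates its subgraphs, and time-outs destroy this fact. With name passing, even duplicating a component can change the behavior. We show, however, that a program can detect that a component has been copied *many* times only by building a long path. This leads to an order in which each component is either kept once or copied many times. Our main combinatorial result is that this order is a well-quasi-order, with an explicit bound on its bad sequences.

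The general strategy comes from well-structured transition systems (Abdulla et al. 2000; Finkel and Schnoebelen 2001) and from counter abstraction (Pnueli et al. 2002). Section 7 discusses these and other debts.

Section 2 presents the calculus. Section 3 develops the order, and Section 4 the abstract interpretation. Section 5 gives applications, Section 6 proves the lower bounds, and Section 7 concludes.

## 2 Preliminaries

**Definition 1 (Constraint system).** A constraint system is a first-order theory together with a set of formulas, called constraints. This set contains $\mathtt{true}$ and $\mathtt{false}$ and is closed under conjunction $\sqcup$, existential quantification, and substitution of variables for variables. We write $c\vdash g$ if $c\to g$ holds in all models of the theory. We assume that $\vdash$ is decidable.

For every substitution $\sigma$ of variables for variables, injective or not,

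$$c\vdash g\quad\text{implies}\quad c\sigma\vdash g\sigma. \tag{1}$$

We abbreviate "primitive recursive" to p.r. The fast-growing functions $F_\alpha$ and the classes $\mathbf F_\alpha$ are those of Schmitz (2016). In particular, $\mathbf F_{\varepsilon_0}$ contains every problem decidable in time p.r. in $F_{\varepsilon_0}(p(N))$, where $p$ is p.r. and $N$ is the input size.

### 2.1 Timed, Nondeterministic and Mobile Processes

**Definition 2 (Processes and programs).** Processes are given by

$$
\begin{aligned}
P,Q ::= {}& \mathbf{tell}(c)\ \mid\ P\parallel Q\ \mid\ \textstyle\sum_{i\in I}\mathbf{when}\ c_i\ \mathbf{do}\ P_i\ \mid\ (\mathbf{local}\ x)P\\
&\mid\ (\mathbf{abs}\ \vec x;c)P\ \mid\ \mathbf{next}\ P\ \mid\ \mathbf{unless}\ c\ \mathbf{next}\ P\ \mid\ p(\vec x),
\end{aligned}
$$

with $I$ finite. A program is a finite set of declarations $p(\vec x):=P$ together with an initial process.

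We write $\mathbf{skip}$ for the empty sum, and $P+Q$ for a sum whose guards are $\mathtt{true}$. Replication $!P$ is a call to $b(\vec y):=P\parallel\mathbf{next}\ b(\vec y)$, where $\vec y$ lists the free variables of $P$. The ntcc process $\star P$ runs $P$ after an arbitrary finite delay. Its finite behaviors are those of $e(\vec y):=P+\mathbf{next}\ e(\vec y)$, and we read it this way when discussing safety.

An *ntcc process* uses no $\mathbf{abs}$, and no recursion other than $!$ and $\star$. A program is *deterministic* if each sum has at most one branch. The deterministic programs are the utcc programs that pass names, as opposed to compound terms. The constraints themselves may contain arbitrary terms.

### 2.2 Operational Semantics

Fix a finite set $\mathit{In}$ of input constraints. (Section 5.2 removes this restriction for ntcc.) Fix also a finite set $G$ of *global* variables, containing those free in the program or in an input.

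**Definition 3 (Configurations).** A configuration $M$ consists of an input from $\mathit{In}$ and a finite set of *vertices* of four kinds:

- *local names*, which are variables outside $G$;
- *threads*, each carrying a subterm of the program with its free variables replaced by global variables or local names;
- *facts*, each carrying the constraint of a $\mathbf{tell}$, instantiated in the same way;
- *receipts*, each carrying an $\mathbf{abs}$ thread $a$ and a tuple $\vec u$ of global variables and local names, one for each parameter of $a$.

Distinct vertices may carry the same content, and configurations are taken up to isomorphism. The *store* $\mathit{st}(M)$ is the conjunction of the input and all facts.

An *internal step* fires a thread $a$ as follows.

- A tell is replaced by a fact, a parallel composition by two threads, and a call by the instantiated body.
- A sum is replaced by $P_i$, provided $\mathit{st}(M)\vdash c_i$.
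- $(\mathbf{local}\ x)P$ is replaced by a fresh name $y$ and the thread $P[y/x]$.
- $\mathbf{unless}\ c\ \mathbf{next}\ P$ is deleted, provided $\mathit{st}(M)\vdash c$.
- $(\mathbf{abs}\ \vec x;c)P$ stays and adds a receipt $(a,\vec u)$ and a thread $P[\vec u/\vec x]$, provided $\mathit{st}(M)\vdash c[\vec u/\vec x]$ and no such receipt exists.

A *redex* is a thread together with the chosen branch or tuple, if any. When no redex is enabled, a *tick* ends the time unit. It turns each thread $\mathbf{next}\ P$ or $\mathbf{unless}\ c\ \mathbf{next}\ P$ into $P$ and deletes all other threads, facts and receipts. It then deletes unused names and chooses a new input. We write $M\to M'$ for an internal step or a tick. An initial configuration has one thread, the initial process.

These are the usual rules, with fresh names for $\mathbf{local}$. Receipts play the role of the sets of used substitutions in Falaschi et al. (2015). We do not open existential quantifiers in the store, so private names are created by $\mathbf{local}$. A time unit may diverge, in which case no tick occurs.

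### 2.3 Observables and Depth

At a tick, the *output* is the store with all local names existentially quantified. The *suspension set* is the set of subterms carried by the remaining sums.

**Definition 4 (Safety specification).** A safety specification consists of:

- a computable function $\mathit{obs}$ from inputs, outputs and suspension sets to a finite alphabet, which respects equivalence of constraints;
- a deterministic finite automaton, the *monitor*, which reads the value of $\mathit{obs}$ at each tick and has some *bad* states.

The specification holds if no run leads the monitor to a bad state.

From now on, a configuration also records the state of the monitor.

A configuration is a labelled directed graph whose edges we call *references*. A thread or fact refers to each local name substituted into it, and the reference is labelled by the replaced variable. A receipt refers to its thread and to the local names in its tuple, and these references are labelled by position. The label of a vertex records its kind, its subterm and its global arguments. There are finitely many labels, and no vertex has two outgoing references with the same label.

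**Definition 5 (Depth).** The depth of a configuration is the largest number of vertices on a simple path of its graph, ignoring directions. A program is *$d$-bounded* if all its reachable configurations have depth at most $d$. It is *depth-bounded* if it is $d$-bounded for some $d$.

**Proposition 1 (Depth of ntcc).** An ntcc process in which $\mathbf{local}$ is nested at most $\ell$ deep is $2^{\ell+1}$-bounded, for all inputs.

*Proof.* Associate with each thread and fact the list of names created by the $\mathbf{local}$ binders that enclose its subterm. Make each new name a child of the last name in the list of the thread that creates it. Attach threads and facts as leaves in the same way. This forest has at most $\ell+1$ levels, and every reference leads to an ancestor. A simple path has a unique highest vertex, whose removal leaves at most two paths in forests with fewer levels. By induction, the path has fewer than $2^{\ell+1}$ vertices. ∎

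**Example 1 (Unboundedly many sessions).** In the program

$$!\big(\mathbf{skip}+(\mathbf{local}\ x)\,!\mathbf{tell}(\mathtt{out}(x))\big)\ \parallel\ !(\mathbf{abs}\ z;\mathtt{out}(z))(\mathbf{local}\ y)\,!\mathbf{tell}(\mathtt{key}(z,y))$$

clients publish private names, and in every time unit a server issues a new key to each client. Place the server's $\mathbf{abs}$ thread above the client names, and each key below its client. The argument of Proposition 1 then bounds the depth.

The stream producer $\mathit{gen}(x):=(\mathbf{local}\ y)(\mathbf{tell}(x=[a|y])\parallel\mathbf{next}\ \mathit{gen}(y))$ is also depth-bounded, because its old names disappear.

## 3 A Well-Structured Model for Timed CCP

Fix $d\ge1$ and put $m=d+1$. A configuration is an *error* if its monitor state is bad or its depth exceeds $d$. It is *unsafe* if an error is reachable from it. We need an order under which the unsafe configurations are upward closed.

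**Example 2 (Absence defeats the usual orders).** The thread $\mathbf{unless}\ c\ \mathbf{next}\ \mathbf{tell}(\mathtt{bad})$ is disabled by adding a thread $\mathbf{tell}(c)$. So a configuration need not simulate its subgraphs.

One may try to add only copies of existing vertices, but consider

$$W=(\mathbf{abs}\ y,z;\ \mathtt{sel}(y)\sqcup\mathtt{sel}(z))\ \mathbf{unless}\ y=z\ \mathbf{next}\ \mathbf{tell}(\mathtt{two}).$$

Beside one local name $u$ and the fact $\mathtt{sel}(u)$, the process $W$ does not produce $\mathtt{two}$. If the name and the fact are duplicated, it does. With $n$ copies, however, the receipts of $W$ form a path through all $n$ names.

### 3.1 Cloning

**Definition 6 (Cloning).** A set $C$ of vertices of $M$ is *closed* if no reference enters it from outside. For closed $C$ and $n\ge1$, the configuration $M[C,n]$ is obtained by replacing $C$ with $n$ disjoint copies, each referring to the rest of $M$ as $C$ did.

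Let $\pi:M[C,n]\to M$ identify the copies, and let $\iota_j:M\to M[C,n]$ be the embedding that uses the $j$-th copy.

**Lemma 1 (Entailment).** For every constraint $g$ over $G$ and the names of $M$,

$$\mathit{st}(M)\vdash g\quad\text{iff}\quad \mathit{st}(M[C,n])\vdash g\iota_j .$$

The two configurations have equivalent outputs and equal suspension sets.

*Proof.* We have $\mathit{st}(M[C,n])\vdash\mathit{st}(M)\iota_j$, and $\mathit{st}(M[C,n])\pi$ is equivalent to $\mathit{st}(M)$. The first claim follows by applying (1) with $\iota_j$ and with $\pi$, since $g\iota_j\pi=g$. The same two substitutions supply witnesses for the existential quantifiers in the outputs. Cloning does not change which subterms occur. ∎

**Lemma 2 (Simulation).** Let $M\to M'$. Then one of the following holds.

1. $M[C,n]\to^+M'[C',n]$ for some closed $C'$. An internal step is matched by internal steps, and a tick by one tick with the same observation.
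2. $M[C,n]$ can reach a configuration of depth at least $n$.

*Proof.* **Case of an internal step.** Suppose that neither the thread nor the tuple of the redex meets $C$. By Lemma 1 the same redex is enabled in $M[C,n]$. Fire it and take $C'=C$.

Otherwise the images of the redex under $\iota_1,\dots,\iota_n$ are distinct. Their guards are entailed, by Lemma 1. None has a receipt, since $\pi$ would map it to a receipt for the original redex. Fire them in turn, which is possible because the store only grows. Let $C'$ consist of what remains of $C$ and all vertices created by $M\to M'$. No old vertex refers to a new one, so $C'$ is closed, and we have reached $M'[C',n]$.

**Case of a tick.** No redex is enabled in $M$. Suppose the same is true of $M[C,n]$. It then ticks with the same observation, by Lemma 1. A vertex survives this tick exactly when its image under $\pi$ survives in $M$. Take for $C'$ the surviving part of $C$.

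Suppose instead that $M[C,n]$ has an enabled redex. It does not lie within any $\iota_j(M)$, since by Lemma 1 its projection would then be enabled in $M$. So it is an $\mathbf{abs}$ redex whose thread and tuple include vertices from two different copies of $C$, say copies of $v\in C$ and of $w\in C$.

Every permutation of the copies is an automorphism. Hence, for all $i\ne j$, there is an enabled redex with $\iota_i(v)$ and $\iota_j(w)$ in those two positions. These redexes are distinct, and firing one does not disable another. After they have fired, their receipts join

$$\iota_1(v),\ \iota_2(w),\ \iota_3(v),\ \iota_4(w),\ \dots$$

into a simple path that visits all $n$ copies. ∎

Every clone of an error is an error. By induction on the length of a run, we obtain the following.

**Corollary 1.** If $M$ is unsafe and $n\ge m$, then $M[C,n]$ is unsafe.

### 3.2 The Folding Order

All trees are finite, rooted, unordered and labelled, and $|T|$ is the number of nodes of $T$. We identify a child with the subtree below it.

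A spanning forest of a graph is *normal* if every edge of the graph joins a vertex to one of its ancestors. Depth-first search produces such a forest. An *encoding* of $M$ is a normal spanning forest of $M$ placed under a new root. The root is labelled by the input and the monitor state. Every other node is labelled by its vertex label and, for each level above it, by the references between it and its ancestor on that level.

An encoding $T$ determines its configuration $\mathit{conf}(T)$. Let $\mathcal T$ be the set of encodings of height at most $d$. They use a finite alphabet, and every configuration of depth at most $d$ has an encoding in $\mathcal T$.

**Observation 1 (Twins).** In an encoding, a subtree with an isomorphic sibling is closed. Indeed, a reference into it would come from an ancestor, which would then refer into the sibling with the same label.

**Definition 7 (Embedding and folding).** Let $S$ and $T$ have the same root label.

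- $S\sqsubseteq T$ if there is an injection $e$ from the children of $S$ to those of $T$ such that $a\sqsubseteq e(a)$ for all $a$.
- $S\preceq T$ if there is a surjection $f$ from the children of $T$ onto those of $S$ such that $f(b)\preceq b$ for all $b$, and every fibre of $f$ has size $1$ or at least $m$.

Trees with different root labels are unrelated. Both relations are reflexive and transitive.

**Lemma 3 (Monotonicity).** If $S,T\in\mathcal T$, $S\preceq T$ and $\mathit{conf}(S)$ is unsafe, then $\mathit{conf}(T)$ is unsafe.

*Proof.* Working from the root down, we obtain $T$ from $S$ by finitely many operations, each replacing a subtree with at least $m$ copies. If one of these subtrees were not closed, some vertex would acquire two references with the same label. Later operations cannot remove references, so $T$ would not be an encoding. Each operation is therefore a cloning, and Corollary 1 applies. ∎

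### 3.3 Bad Sequences

A sequence $T_0,T_1,\dots$ is *bad* for $\preceq$ if there are no $i<j$ with $T_i\preceq T_j$, and likewise for $\sqsubseteq$. Bad sequences for $\sqsubseteq$ are well understood, and we reduce $\preceq$ to this case.

There are two obstacles. First, *every* child of the larger tree must lie above some child of the smaller one. Conditions of this kind do not preserve well-quasi-orders in general (Jančar 1999). Second, the fibres must avoid the sizes $2,\dots,m-1$.

For the first obstacle we represent complements. A *flagged tree* is a tree in which some nodes other than the root carry a flag, which counts as part of the label. Let $t[n]$ result from replacing, at every level, each flagged subtree with $n$ unflagged copies. Put

$$\langle t\rangle=\{y\mid y\sqsubseteq t[n]\text{ for some }n\}.$$

Then $t\sqsubseteq t'$ implies $\langle t\rangle\subseteq\langle t'\rangle$.

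**Lemma 4 (Complements).** Fix a finite alphabet and a bound on height. For every finite set $F$ of trees there is a finite set $\mathit{Co}(F)$ of flagged trees such that

$$\textstyle\bigcup_{t\in \mathit{Co}(F)}\langle t\rangle=\{y\mid x\not\sqsubseteq y\text{ for all }x\in F\}.$$

Its total size is bounded by a p.r. function of the height, the alphabet size and the sizes in $F$. If each member of $\mathit{Co}(F)$ embeds in a member of $\mathit{Co}(F')$, then for each $y\in F'$ there is $x\in F$ with $x\sqsubseteq y$.

*Proof.* Let $k\ge1$ bound the sizes in $F$. Define $y^\circ$ from $y$ bottom-up: transform the children, then replace each class of at least $k$ isomorphic results with one flagged copy. We have $y\in\langle y^\circ\rangle$. No node of $y^\circ$ has more than $k$ isomorphic children, which bounds the number and size of such trees.

If $|x|\le k$ and $x\sqsubseteq y^\circ[n]$, then $x\sqsubseteq y$. This follows by induction on height, because $x$ has fewer than $k$ children and each flagged child of $y^\circ$ stands for at least $k$ children of $y$. We may therefore take for $\mathit{Co}(F)$ the set of all $y^\circ$ such that no member of $F$ embeds in $y$.

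For the last claim, suppose that no member of $F$ embeds in $y\in F'$. Then $y\in\langle t\rangle\subseteq\langle t'\rangle$ for some $t\in\mathit{Co}(F)$ and $t'\in\mathit{Co}(F')$. This contradicts $y\sqsubseteq y$. ∎

For the second obstacle we use Hall's marriage theorem.

**Lemma 5 (Reflection).** For every finite alphabet $\Sigma$ and height $h$ there is a map $\Theta_h$, from trees of height at most $h$ over $\Sigma$ to trees of height at most $3h$ over a finite alphabet, such that

$$\Theta_h(S)\sqsubseteq\Theta_h(T)\quad\text{implies}\quad S\preceq T .$$

The size of the new alphabet is bounded by a p.r. function of $h$ and $|\Sigma|$. The size of $\Theta_h(T)$ is bounded by a p.r. function of $h$, $|\Sigma|$, $m$ and $|T|$.

*Proof.* Let $\Theta_0$ be the identity. For $h\ge1$, write $\theta=\Theta_{h-1}$. The root of $\Theta_h(S)$ has the root label of $S$. It has one child, with a fixed label, for each partition of the children of $S$ into two possibly empty parts $(L,H)$. That child has four children:

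1. one labelled $1$, whose children are the trees $\theta(a)$ for $a\in L$;
2. one labelled $2$, whose children are the members of $\mathit{Co}(\theta(L))$;
3. one labelled $3$, whose children are the members of $\mathit{Co}(\theta(H))$;
4. one labelled $(4,\,j\bmod2)$, with $m^j-|L|$ identical leaves, where $j\ge0$ is least such that $|L|<m^j$.

The size bounds follow from Lemma 4 by induction.

Assume $\Theta_h(S)\sqsubseteq\Theta_h(T)$. Let $A$ and $B$ be the sets of children of $S$ and $T$. For $X\subseteq A$ put

$$\Gamma(X)=\{b\in B\mid a\preceq b\text{ for some }a\in X\}.$$

Choose $L\subseteq A$ maximizing $m|L|-|\Gamma(L)|$, and let $H=A\setminus L$. Comparing $L$ with $\emptyset$, and with $L\cup X$ for $X\subseteq H$, gives

$$|\Gamma(L)|\le m|L|\qquad\text{and}\qquad|\Gamma(X)\setminus\Gamma(L)|\ge m|X|. \tag{2}$$

By Hall's theorem there are pairwise disjoint sets $B_a\subseteq\Gamma(\{a\})\setminus\Gamma(L)$, for $a\in H$, each of size $m$.

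The child of $\Theta_h(S)$ for $(L,H)$ embeds in the child of $\Theta_h(T)$ for some partition $(L',H')$ of $B$. By the induction hypothesis and Lemma 4, the first three components give:

- an injection $e:L\to L'$ with $a\preceq e(a)$;
- the inclusion $L'\subseteq\Gamma(L)$;
- the inclusion $H'\subseteq\Gamma(H)$.

With (2), these yield $|L|\le|L'|\le m|L|$. The exponents $j,j'$ in the fourth components thus satisfy $j\le j'\le j+1$. They have the same parity, so they are equal. Counting leaves gives $m^j-|L|\le m^j-|L'|$. Hence $|L'|=|L|$, and $e$ is a bijection.

Define $f$ on $L'$ as $e^{-1}$. The sets $B_a$ avoid $\Gamma(L)$ and so lie in $H'$. Send $B_a$ to $a$, and send each remaining $b\in H'$ to some $a\in H$ with $a\preceq b$. The fibres over $L$ have size $1$, and those over $H$ have size at least $m$. Thus $S\preceq T$. ∎

**Theorem 1 (Folding is a well-quasi-order).** On trees of bounded height over a finite alphabet, $\preceq$ has no infinite bad sequence. Moreover, for every p.r. function $g$ there is a p.r. function $p$ with the following property. If the height, the alphabet size and $m$ are at most $N$, then every bad sequence with $|T_i|\le g(i,N)$ has length at most $F_{\varepsilon_0}(p(N))$.

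*Proof.* By Lemma 5, $\Theta_h$ maps a bad sequence for $\preceq$ to a bad sequence for $\sqsubseteq$, with a p.r. increase in all parameters. The statement for $\sqsubseteq$ is Proposition 2 in Appendix A. ∎

## 4 Abstract Interpretation Framework

We regard $\mathcal T$, with an extra state $\mathit{err}$, as the concrete transition system. We write $T\to T'$ if $\mathit{conf}(T)\to\mathit{conf}(T')$. We write $T\to\mathit{err}$ if $\mathit{conf}(T)$ or one of its successors is an error.

Every configuration that is not an error has an encoding in $\mathcal T$. Hence $T\to^*\mathit{err}$ exactly when $\mathit{conf}(T)$ is unsafe. Let $N$ be the total size of the program, the inputs, the monitor, and $d$ written in unary.

### 4.1 Abstract Domain

**Definition 8 (Threshold abstraction).** For $k\ge1$, the *reduct* $\rho_k(T)$ is obtained by reducing the children of $T$ and then keeping at most $k$ from each isomorphism class. Put $\rho_k(\mathit{err})=\mathit{err}$. The abstract domain is the powerset of the finite set $\rho_k(\mathcal T)\cup\{\mathit{err}\}$.

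Image and preimage under $\rho_k$ form a Galois insertion $(\alpha_k,\gamma_k)$. This abstraction cuts multiplicities and leaves time unbounded. For large $k$, it represents the set of trees above a given tree exactly.

**Lemma 6 (Representation).** If $k\ge m|S|$, $\rho_k(T)=\rho_k(T')$ and $S\preceq T$, then $S\preceq T'$.

*Proof.* We use induction on height. Let $f$ witness $S\preceq T$, and group the children of $T$ and $T'$ by their reducts. By induction, a child of $S$ that lies below one member of a group lies below all its members, in both trees.

A group with fewer than $k$ members in $T$ has equally many in $T'$, and on it we copy $f$. Any other group has at least $k$ members in both trees. Let $f$ send $e_a$ of its members to the child $a$ of $S$. As $S$ has fewer than $k/m$ children, $e_{a^*}\ge m$ for some $a^*$. In $T'$, send $\min(e_a,m)$ members of the group to each $a\ne a^*$. Send the rest, of which there are at least $m$, to $a^*$.

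Fibres of size $1$ keep that size, and fibres of size at least $m$ still have size at least $m$. ∎

### 4.2 Abstract Semantics

**Definition 9 (Abstract semantics).** Let $\mathit{Init}$ be the set of encodings of initial configurations, and let $\mathit{post}$ be the successor operator of $\to$. The abstract semantics $[\![P]\!]^k$ is the least fixpoint of

$$X\ \mapsto\ \alpha_k\big(\mathit{Init}\cup\mathit{post}(\gamma_k(X))\big).$$

This is the best abstract transformer in the sense of Cousot and Cousot (1979). It is sound for every $k$, because $\rho_k$ maps concrete runs to abstract runs. Although $\gamma_k(X)$ may be infinite, the transformer is computable.

**Lemma 7 (Small witnesses).** There is a p.r. function $K$ such that, whenever $T\to T'$ with $T'\in\mathcal T\cup\{\mathit{err}\}$, there is a transition $T_0\to T_0'$ with

$$|T_0|\le K(k,N),\qquad\rho_k(T_0)=\rho_k(T),\qquad\rho_k(T_0')=\rho_k(T').$$

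*Proof.* View trees of height at most $d$ as first-order structures with a parent relation and label predicates. We use two standard facts.

- (a) The property of having a given $k$-reduct is expressed by a sentence of quantifier rank $O(kd)$. The sentence counts, level by level, the children of each kind up to $k$.
- (b) A tree and its $r$-reduct satisfy the same sentences of rank $r$. In the $r$-round Ehrenfeucht–Fraïssé game, Duplicator answers a move into an unvisited child with an unvisited child that has the same reduct.

We first express entailment. Given a guard $g$, give distinct marks to the local names in it. Two isomorphic sibling subtrees contain no marks. By Observation 1 and Lemma 1, deleting one of them does not affect whether the store entails $g$. So entailment depends only on the $1$-reduct of the marked tree. By (a), it is expressed by a formula of rank $O(d)$ with the marked names as free variables. The same holds for the value of $\mathit{obs}$. It follows that "this redex is enabled" and "no redex is enabled" are first-order, with rank bounded by a p.r. function of $N$.

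Now let $T\to T'$ with $T'\in\mathcal T$. Mark the redex in $T$, if there is one, and mark each surviving vertex with its level in $T'$. The step creates at most two vertices. Fix the rule used, the labels and levels of the new vertices, and the new root label.

The graph of the successor is then first-order definable from the marked tree, treating the new vertices by case distinction. So is $T'$, because in a normal forest the parent of a vertex is its unique neighbor one level higher. Hence a single sentence, of rank $r$ bounded by a p.r. function of $k$ and $N$, states that:

- the underlying tree is an encoding with reduct $\rho_k(T)$;
- the marked step is legal;
- the level marks define an encoding of the successor, with reduct $\rho_k(T')$.

By (b), the $r$-reduct of the marked tree satisfies this sentence, and so describes a transition $T_0\to T_0'$. Its size is bounded by a p.r. function of $r$ and $N$.

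For $T\to\mathit{err}$, the sentence says instead that the configuration, or its marked successor, has a bad monitor state or a path on $d+1$ vertices. ∎

All abstract transitions can thus be found by running the operational rules on the trees of size at most $K(k,N)$.

### 4.3 Completeness of the Approximation

**Theorem 2 (Completeness).** One can compute a threshold $k_0$ such that, for every $k\ge k_0$,

$$\mathit{err}\in[\![P]\!]^k\quad\text{iff}\quad\text{an error is reachable from an initial configuration.}$$

Moreover, $k_0\le F_{\varepsilon_0}(p(N))$ for a p.r. function $p$ that does not depend on the constraint system.

*Proof.* Let $U=\{T\in\mathcal T\mid T\to^*\mathit{err}\}$. By Lemma 3, $U$ is upward closed in $\mathcal T$. We construct trees $S_0,S_1,\dots$ in $U$.

Given $S_0,\dots,S_{i-1}$, let $U_i\subseteq U$ be their upward closure in $\mathcal T$, and put

$$\kappa_i=m\cdot\max(1,|S_0|,\dots,|S_{i-1}|).$$

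By Lemma 6, membership in $U_i$ depends only on the $k$-reduct, for every $k\ge\kappa_i$. Suppose some tree outside $U_i$ has a successor in $U_i\cup\{\mathit{err}\}$. By Lemma 7 there is such a tree of size at most $K(\kappa_i,N)$. Find one by exhaustive search and call it $S_i$. If there is none, stop.

The sequence is bad, and $|S_i|$ is bounded by a p.r. function of $i$ and $N$. By Theorem 1, the construction stops at some $i$, and $\kappa_i$ satisfies a bound of the stated form. At that point $U_i$ contains all predecessors of $U_i\cup\{\mathit{err}\}$, so $U_i=U$. Put $k_0=\kappa_i$.

Let $k\ge k_0$, and consider an abstract transition witnessed by $T\to T'$. If $T'\in U\cup\{\mathit{err}\}$, then $T\in U$, and so is every tree of $\mathcal T$ with the same reduct as $T$. Going backwards along an abstract run to $\mathit{err}$, we conclude that an initial tree lies in $U$. The converse is soundness. ∎

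### 4.4 Obtaining a Decision Procedure

**Theorem 3 (Decidability).** Over every constraint system with decidable entailment:

1. Given a program and $d$, it is decidable whether the program is $d$-bounded.
2. It is decidable whether a depth-bounded program satisfies a safety specification, even if no bound is given.
3. If $\vdash$ and $\mathit{obs}$ are p.r. and the bound is given, both problems are in $\mathbf F_{\varepsilon_0}$.

*Proof.* For (1), apply Theorem 2 to a monitor without bad states. For (2), use (1) for $d=1,2,\dots$ until a bound is found. For that $d$, the only reachable errors are those with a bad monitor state, so Theorem 2 decides the specification. For (3), computing $k_0$ and $[\![P]\!]^{k_0}$ takes time p.r. in $F_{\varepsilon_0}(p(N))$. ∎

## 5 Applications

### 5.1 Groundness and Suspension Analysis

Over the Herbrand constraint system, let $\mathit{obs}$ report the input, the global variables that are ground in the output, and the suspension set. A monitor can then express properties such as "$x$ is ground in every time unit after the input $\mathtt{stop}$" or "this ask never suspends in two consecutive time units".

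For depth-bounded programs, Theorem 3 decides these properties. There are no false alarms, the answer covers all time units, and the program may use $\mathbf{unless}$ freely.

### 5.2 Verification of ntcc

In ntcc, the environment may supply any constraint. Suppose that the constraints are all the formulas of a decidable first-order theory. Let the monitor observe which of finitely many given constraints are entailed by the input and by the output.

**Theorem 4 (Safety of ntcc).** It is decidable whether an ntcc process satisfies such a specification on all input sequences.

*Proof.* Proposition 1 gives a bound $d$ that does not depend on the inputs. By the proof of Lemma 7, every test of a guard or of an observed constraint reduces to a test $c\sqcup s\vdash g$. Here $c$ is the input, and $s$ is the conjunction of the facts of a $1$-reduced marked tree. The pairs $(s,g)$ range over a finite computable set that does not depend on $c$.

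Such a test is equivalent to $c\vdash\forall\vec y\,(s\to g)$, where $\vec y$ lists the local names. Let $\Phi$ consist of these formulas and of the constraints that the monitor tests on inputs. The conjunction of $\{\varphi\in\Phi\mid c\vdash\varphi\}$ entails exactly the same members of $\Phi$ as $c$. It can therefore replace $c$ in any run. Apply Theorem 3, taking for $\mathit{In}$ the conjunctions of members of $\Phi$. ∎

### 5.3 Deterministic Programs

**Theorem 5 (Finite-state compilation).** From a deterministic depth-bounded program one can compute a finite deterministic transducer that makes the same observations, and diverges at the same time unit, on every sequence over $\mathit{In}$. Hence all $\omega$-regular properties and input-output equivalence over $\mathit{In}$ are decidable for these programs.

*Proof.* Compute a bound $d$ by Theorem 3. In a deterministic program, distinct enabled redexes commute. So either all maximal internal runs from $M$ are infinite, or they all have the same length $e(M)$ and the same result.

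Call $M$ *shallow* if it cannot reach depth greater than $d$. Suppose that $M[C,n]$ is shallow and $n\ge m$. The second alternative of Lemma 2 is then excluded along every run from $M$, so $M[C,n]$ matches all those runs. By determinism, $M$ is shallow, has the same behavior as $M[C,n]$, and satisfies $e(M)\le e(M[C,n])$.

Define $\nu(M)$ by taking an encoding of $M$ and repeatedly replacing a class of at least $m$ isomorphic siblings with one member. By Observation 1, each replacement undoes a cloning of the kind just considered. Since no node of the result has $m$ isomorphic children, $\nu$ has finite range on shallow configurations.

Run the program, applying $\nu$ after each step. If the current time unit terminates, $e$ decreases strictly, and a tick is reached without repetition. If it diverges, a configuration repeats. This computes the transducer. Finally, by Lemma 1 there are only finitely many outputs up to equivalence, so $\mathit{obs}$ can report the output itself. ∎

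## 6 Limits of Exact Analysis

In the *Boolean* constraint system, variables range over $\{0,1\}$. A *signal* $x$ is the constraint $x=1$, and a set of signals stands for their conjunction.

Our reductions use a finite hierarchy of finite-state *agents*. An agent owns some signals and *sees* these and those of its ancestors. In state $r$ it emits a set $E_r$ of visible or global signals, and it may spawn one agent of the next level. If $Z$ is the set of visible signals emitted in the current time unit, it moves to any state in a nonempty set $\delta(r,Z)$. The single agent of level $0$ is the *controller*.

An agent of level $i$ with initial state $r_0$ is the ntcc process

$$
\begin{aligned}
A_i(r_0)={}&(\mathbf{local}\ \vec x,\vec s)\Big(\mathbf{tell}(s_{r_0})\parallel{}!\textstyle\prod_r\mathbf{when}\ s_r\ \mathbf{do}\\
&\qquad\big(\mathbf{tell}(E_r)\parallel\mathit{Spawn}_r\parallel\textstyle\prod_Z\mathbf{when}\ Z\ \mathbf{do}\ \mathit{Move}_{r,Z}\big)\Big),\\
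\mathit{Move}_{r,Z}={}&(\mathbf{local}\ b)\Big(\textstyle\prod_{z\notin Z}\mathbf{when}\ z\ \mathbf{do}\ \mathbf{tell}(b)\\
&\qquad\parallel\mathbf{unless}\ b\ \mathbf{next}\textstyle\sum_{r'\in\delta(r,Z)}\mathbf{when}\ \mathtt{true}\ \mathbf{do}\ \mathbf{tell}(s_{r'})\Big).
\end{aligned}
$$

Here $\prod$ is parallel composition, $\vec x$ lists the agent's own signals, and $z$ and $Z$ range over visible signals and sets of them. The process $\mathit{Spawn}_r$ is $\mathbf{skip}$ or some $A_{i+1}(r')$.

While the store is consistent, a local signal is entailed exactly when it has been told. So in each time unit exactly one $s_r$ holds, and exactly one time-out survives, namely the one for the actual set $Z$. The translation takes elementary time.

### 6.1 Complexity of Safety

A *nested counter system* of height $h$ rewrites labelled trees of height at most $h$. A rule $(q_0,\dots,q_i)\to(q_0',\dots,q_j')$ applies to a path from the root labelled $q_0,\dots,q_i$. It relabels the nodes of this path on levels up to $\min(i,j)$. If $j>i$, it appends a fresh path labelled $q'_{i+1},\dots,q'_j$. If $j<i$, it deletes the subtree at the path's node on level $j+1$.

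The coverability problem asks whether a tree $\sqsubseteq$-above a given target is reachable from a given tree. With $h$ part of the input, it is $\mathbf F_{\varepsilon_0}$-complete (Decker and Thoma 2016; see Balasubramanian and Schmidt 2026 for a corrected proof of hardness). Using auxiliary labels, rules can build the initial tree and check the target node by node. We may thus start from a single node and ask whether the root can receive a given label $q_f$.

The obstacle to a simulation is that ntcc cannot select *exactly one* of several agents, since any choice open to an agent is also open to its twin. We select a nonempty group instead and rebuild a single agent from it.

**Theorem 6 (Hardness).** Safety of ntcc processes over the Boolean constraint system is $\mathbf F_{\varepsilon_0}$-complete. It is hard already for $\mathit{In}=\{\mathtt{true}\}$ and the property that a given signal is never output.

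*Proof.* Membership follows from Proposition 1 and Theorem 3.

For hardness, we represent nodes by agents. An agent is either dead, or stores a label and two flags, *source* and *target*. The represented tree consists of the live agents with no dead ancestor. The controller is the root and always has both flags. It broadcasts the following commands, each taking a fixed number of time units.

- $\mathit{select}(i,q)$: each live unflagged agent of level $i$, with label $q$ and a source as parent, may become a source. Then each source of level $i-1$ checks, on one of its own signals, that some child is a source. If not, it signals the controller, which stops forever.
- $\mathit{create}(i,q)$: the target of level $i-1$ spawns a target with label $q$.
- $\mathit{kill}(i)$: the sources of level $i$ die.
- Commands that change the label or the flags of the target of level $i$.

The controller uses two procedures. Their recursion depth is at most $h$, so they fit in its finite control.

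- $\mathit{copy}(i)$: if $i<h$, repeat the following any number of times. Choose $q$; run $\mathit{select}(i+1,q)$, $\mathit{create}(i+1,q)$, $\mathit{copy}(i+1)$ and $\mathit{kill}(i+1)$; unflag the target of level $i+1$.
- $\mathit{focus}(i,q)$: run $\mathit{select}(i,q)$, $\mathit{create}(i,q)$, $\mathit{copy}(i)$ and $\mathit{kill}(i)$; make the target of level $i$ a source as well.

Whenever $\mathit{copy}(i)$ is called, level $i$ has a nonempty set of sources and a separate childless target with the same label, and deeper levels have no flags. We claim that, if the call returns, the tree built at the target embeds in the original subtree of *every* source.

We argue by induction on $h-i$. In each iteration every source contributes at least one selected child, and the new child of the target embeds in each selected child. Selected children are then killed, so different iterations use different children. This proves the claim. Moreover, from a single source the procedure can build an exact copy, by selecting one child at a time.

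Consequently, $\mathit{focus}$ replaces a nonempty group of siblings with one flagged agent whose subtree embeds in each of theirs. Its effect on the represented tree is a deletion of subtrees, and it can leave that tree unchanged.

To apply a rule, the controller checks its own label and runs $\mathit{focus}(1,q_1),\dots,\mathit{focus}(i,q_i)$. The flagged agents now form a single path. The controller relabels them, creates or kills as the rule prescribes, and clears the flags below the root.

Every run of the counter system can be reproduced in this way. Conversely, each simulated step is a deletion of subtrees followed by a rule. Deletions never help to reach a root label, because the rules are monotone for $\sqsubseteq$. The controller emits a global signal when its label becomes $q_f$, which completes the reduction. ∎

For these processes, computing $[\![P]\!]^k$ takes time p.r. in $k$ and $N$. By strictness of the fast-growing hierarchy (Schmitz 2016), no $F_\alpha$ with $\alpha<\varepsilon_0$ bounds the threshold in Theorem 2.

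### 6.2 Liveness and Equivalence

Agents of level $1$, called *tokens*, implement counters. An increment spawns a token. Live tokens emit a signal, so zero tests are exact. On a decrement, each token of the counter may announce that it leaves and then die. The controller stops if none does. Thus a decrement removes *at least* one token.

Recall the three standard ntcc equivalences on infinite behaviors. They compare, respectively, the input-output pairs, the outputs on $\mathtt{true}^\omega$, and the outputs on arbitrary inputs (the strongest postcondition).

**Theorem 7 (Undecidability for ntcc).** Over the Boolean constraint system, it is undecidable whether all outputs of an ntcc process satisfy $\Diamond\Box\,\mathtt{ok}$. Input-output, output and strongest-postcondition equivalence are undecidable, even with one of the two processes fixed.

*Proof.* We use the budget technique for lossy counters (Mayr 2003). Take a deterministic two-counter machine that starts with empty counters. The controller first increments a third counter, the budget, any number of times.

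It then works in rounds. In each round it simulates the machine from the start, taking a unit from the budget for each increment and returning one for each decrement. If the machine halts, the controller transfers both counters back to the budget, unit by unit until they test zero, and ends the round.

Between instructions, the sum of the three counters never increases. It decreases whenever a decrement removes more than one token. A run with infinitely many rounds therefore contains an exact round, and so the machine halts. Conversely, if the machine halts, a large enough budget allows infinitely many exact rounds.

Let the controller emit the global signal $\mathtt{ok}$ in all its states, including the stopped one, except the state that ends a round. Let $Q$ be this system in parallel with $!\,\mathbf{when}\ \mathtt{false}\ \mathbf{do}\ !\mathbf{tell}(\mathtt{ok})$. An input can disturb the agents only by making the store inconsistent, and from then on $\mathtt{ok}$ is always told. Hence the machine fails to halt exactly when every run of $Q$ eventually tells $\mathtt{ok}$ forever. If it halts, a violating output occurs on $\mathtt{true}^\omega$. This proves the first claim.

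Now let

$$R={}!(\mathbf{skip}+\mathbf{tell}(\mathtt{ok}))\parallel\star\,!\mathbf{tell}(\mathtt{ok}).$$

On any input, $R$ adds $\mathtt{ok}$ at an arbitrary cofinite set of time units. The only visible effect of $Q$ is also to add $\mathtt{ok}$. If the machine does not halt, $Q+R$ and $R$ therefore have the same input-output pairs, and all three equivalences hold.

If the machine halts, $Q+R$ has an output on $\mathtt{true}^\omega$ that lacks $\mathtt{ok}$ infinitely often. The process $R$ has no such output on any input, so all three equivalences fail. ∎

### 6.3 Depth within a Time Unit

Definition 5 bounds depth in all configurations, including those inside a time unit. This is necessary.

**Theorem 8 (Bounding residuals is not enough).** Safety is undecidable for programs whose configurations have bounded depth at the start of every time unit.

*Proof.* Use equality and two uninterpreted unary predicates, one for signals and the other called $\mathtt{sel}$. Give each token a further local name $y$, and let it tell $\mathtt{sel}(y)$ when it leaves. In the scope of the controller run $!W$, where $W$ is the process of Example 2 and $\mathtt{two}$ is a signal of the controller.

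This signal is raised exactly when at least two tokens left in the previous time unit. The controller checks it after each decrement and stops if it is present. All completed decrements are then exact. So the controller can simulate a two-counter machine faithfully, and output a signal if the machine halts.

A tick deletes all receipts, and the only threads that $W$ leaves behind are copies of $\mathbf{tell}(\mathtt{two})$. The argument of Proposition 1 therefore bounds the depth at the start of each time unit. ∎

## 7 Concluding Remarks

Meyer (2008) showed that depth-bounded π-calculus processes are well structured. Wies et al. (2010) decided their coverability without a known bound, and Balasubramanian (2022) proved it $\mathbf F_{\varepsilon_0}$-complete. Related results cover broadcast on graphs with bounded paths (Delzanno et al. 2010), nested resets (Balasubramanian and Schmidt 2026) and rendez-vous on trees (Delpy et al. 2026). These models are monotone for an embedding order. Example 2 shows that timed concurrent constraint programs are not. Lemmas 2 and 5 are the new ingredients that overcome this.

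Several other ingredients are adapted from earlier work. Letting extra processes imitate existing ones is standard in parameterized verification, including the synchronous setting of Emerson and Namjoshi (1996). Complete sequences of finite approximations for well-structured systems appear in Geeraerts et al. (2006). Threshold reduction of trees of bounded height is a known model-theoretic tool (Gajarský and Hliněný 2015). Our flagged trees correspond to the limits of Wies et al. (2010), and passing to complements follows the treatment of finite sets of vectors by Balasubramanian (2020). Lossy copying of subtrees is used by Decker and Thoma (2016).

Our results complement the framework of Falaschi et al. (2015). Theirs is compositional, permits the passing of compound terms, and applies to every program. Ours works on whole configurations, passes names, and is exact on depth-bounded programs. In particular, we do not cover their Dolev–Yao model, or stream programs that retain their entire history. Combining the two approaches is a natural next step. The exact complexity for each fixed depth also remains open.

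## Appendix A Detailed Proofs for Section 3

Bounds for embeddings of trees of bounded height are known (Haase et al. 2014; Balasubramanian and Schmidt 2026). We derive the uniform version that we need from the length function theorem for ordinals. Let $\omega_0=1$ and $\omega_{j+1}=\omega^{\omega_j}$, and let $\oplus$ denote the natural sum.

**Fact** (Schmitz 2014, Section 3, with Schmitz 2016, Section 4). For every p.r. $g$ there is a p.r. $p$ with the following property. A strictly decreasing sequence of ordinals below $\omega_N$, whose $i$-th term has all coefficients of its hereditary Cantor normal form at most $g(i,N)$, has length at most $F_{\varepsilon_0}(p(N))$.

**Proposition 2.** The statement of Theorem 1 holds for $\sqsubseteq$.

*Proof.* Call the sets $\langle t\rangle$ *ideals*, and their finite unions *regions*. The trees $t[n]$ increase with $n$, so an ideal contained in a finite union of ideals is contained in one of them.

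Given $t$, let $E$ be the union of the ideals of its flagged children, ignoring the flags at their roots. Let $J$ be the multiset of those ideals of its unflagged children that are not contained in $E$. A tree belongs to $\langle t\rangle$ exactly when it has the root label of $t$ and its children outside $E$ can be assigned injectively to members of $J$ that contain them.

Suppose $\langle t\rangle\subseteq\langle t'\rangle$. Considering a tree with more than $|J'|$ children equal to a given $x\in E$, we get $E\subseteq E'$. If $E=E'$, then considering $t[n]$ for large $n$ gives an injection from $J$ to $J'$ that sends each ideal to one containing it. In particular, $E$ and $J$ depend only on $\langle t\rangle$.

For height at most $h$, define ranks $o_h$ of ideals and $O_h$ of regions. Put $o_0=0$ and

$$O_h(D)=\bigoplus_{I\text{ a maximal ideal of }D}\omega^{o_h(I)},\qquad o_{h+1}(\langle t\rangle)=\omega_{2h+1}\cdot O_h(E)+\bigoplus_{I\in J}\omega^{o_h(I)} .$$

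By induction $o_h<\omega_{2h}$, so both natural sums are below $\omega_{2h+1}$.

Both ranks are strictly monotone for inclusion, again by induction. For ideals, a strict inclusion either enlarges $E$, or keeps $E$ and gives an injection $J\to J'$ that is not onto or enlarges some member. For regions $D\subsetneq D'$, cancel the common maximal ideals. At least one maximal ideal of $D'$ remains, and each remaining maximal ideal of $D$ is strictly contained in a remaining one of $D'$. Hence $O_h(D)<O_h(D')$.

Let $y_0,y_1,\dots$ be bad for $\sqsubseteq$, and let $D_i$ be the set of trees in which none of $y_0,\dots,y_i$ embeds. By Lemma 4, $D_i$ is the region described by $\mathit{Co}(\{y_0,\dots,y_i\})$. Since $y_{i+1}\in D_i\setminus D_{i+1}$, the ordinals $O_h(D_i)$ decrease strictly, and the sequence is finite.

The size bound of Lemma 4 also bounds the normal form of $O_h(D_i)$ by a p.r. function of $h$, the alphabet size and $\max_{j\le i}|y_j|$. The Fact now gives the bound on the length. ∎
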